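\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
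\newcommand{\fu}{\mathfrak{u}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sst}{\mathrm{sst}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\ew}{\wedge_{-1}^\bullet}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}

\title{Elliptic genus of level $N$ under non-abelian wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  H.~Liu showed that elliptic genus at an $N$-th root of unity
  $\zeta \neq 1$ is unchanged across a $\bC^\times$-wall whose weights
  are $\pm 1$ and sum to zero modulo $N$. We extend this to arbitrary
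  weights and arbitrary reductive stabilizers. For connected
  stabilizers, the condition $\zeta \neq 1$ becomes $\zeta^d \neq 1$
  for each of their fundamental degrees $d$. This range is optimal for
  every $\GL(k)$: we compute the jump across Grassmannian flips at the
  excluded roots, and it is non-zero in general.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

Put
\[ \phi(z) \coloneqq \prod_{n>0}(1-q^nz), \qquad
   \vartheta(z) \coloneqq (1-z^{-1})\phi(z)\phi(z^{-1}), \qquad
   f(z) \coloneqq \frac{\vartheta(yz)}{\vartheta(z)}, \]
so that $f(qz) = y^{-1}f(z)$. Let $\Phi$ and $\Theta$ be the
multiplicative K-theory classes attached to $\phi$ and $\vartheta$.
If a torus $\sT$ acts on a smooth complex variety $Z$ with proper
fixed locus, the equivariant {\it elliptic genus} of $Z$ is
\begin{equation} \label{eq:genus}
  \sE_{-y}(Z) \coloneqq \chi\left(Z, \frac{\Theta(y\cT_Z)}{\Phi(\cT_Z)\Phi(\cT_Z^\vee)}\right).
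\end{equation}
The torus may be trivial. When $Z$ is not proper, $\chi$ is defined by
localization. Setting $y$ equal to an $N$-th root of unity $\zeta$
gives the elliptic genus of {\it level $N$} \cite{Hirzebruch}.

\subsection{} \label{sec:liu}

A {\it master space} is a smooth proper scheme $M$ with an action of
$\sT \times \sS$, where $\sS = \bC^\times$, such that
$M^\sS = Z_+ \sqcup Z_- \sqcup Z_0$ and $Z_\pm$ are divisors of normal
$\sS$-weight $\pm 1$. For a component $F$ of $Z_0$, let $c(F) \in \bZ$
be the sum of its normal $\sS$-weights. The main theorem of Liu
\cite[Theorem 1.6]{Liu} states that
\begin{equation} \label{eq:invariance}
  \sE_{-\zeta}(Z_+) = \sE_{-\zeta}(Z_-)
\end{equation}
for all $N$-th roots of unity $\zeta \neq 1$, provided that every
normal weight of $Z_0$ is $\pm 1$ and $N$ divides every $c(F)$.

In terms of GIT, this covers {\it simple} walls, where the stabilizer
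is $\bC^\times$, with weights $\pm 1$. Liu suggests
\cite[Remark 5.13]{Liu} that non-simple walls in moduli of sheaves
should behave in the same way at every level. We remove both
restrictions. It turns out that non-abelian stabilizers exclude more
roots of unity than just $\zeta = 1$.

\subsection{} \label{sec:walls}

By a {\it wall} we mean a smooth variety $X$ with an action of
$\sG \times \sT$, where $\sG$ is connected reductive, which has a
quasi-projective good quotient $X \sslash \sG$ with proper $\sT$-fixed
locus. For an equivariant line bundle $\cL$, let
$X^\sst(\cL) \subset X$ be its semistable locus relative to
$X \sslash \sG$, and put
\[ Z_\cL \coloneqq [X^\sst(\cL)/\sG]. \]
If $\sG$ acts freely on $X^\sst(\cL)$, this is a smooth variety,
possibly empty, projective over $X \sslash \sG$.

For example, $X$ can be the semistable locus of any ample
linearization $\cL_0$ on a smooth projective variety. The $Z_\cL$ are
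then the GIT quotients for the small perturbations of $\cL_0$.

\subsection{} \label{def:balanced}

\begin{definition}
  A wall is {\it $N$-balanced} if the function
  \[ \delta(x,g) \coloneqq \det(g \mid T_xX) \quad \text{on} \quad
     \{(x,g) \in X \times \sG : gx = x\} \]
  has an $N$-th root $\rho$, continuous in the classical topology,
  with $\rho(x,1) = 1$.

  A root of unity $\zeta$ is {\it resonant} if, for some closed orbit
  $\sG x \subset X$, the Lie algebra $\fg_x$ of the stabilizer
  $\sG_x$ contains a semisimple element $\sigma \neq 0$ which is
  $\sG_x$-conjugate to $\zeta\sigma$.
\end{definition}

A wall is $N$-balanced if the canonical bundle $\cK_X$ has an
equivariant $N$-th root. When all stabilizers are connected, it is
enough that the character $\delta(x,-)$ be an $N$-th power on each
closed orbit (Lemma~\ref{lem:balanced}). For a simple wall this is
Liu's congruence.

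If $\sG_x$ is connected, Chevalley's theorem identifies the semisimple
classes in $\fg_x$ with an affine space. Scalars act on it with
weights $d_1, d_2, \ldots$, the fundamental degrees of $\sG_x$. So
resonance at $x$ means that $\zeta^{d_i} = 1$ for some $i$. For
$\bC^\times$ this says $\zeta = 1$, and for $\GL(k)$ it says that
$\zeta$ has order at most $k$.

\subsection{} \label{thm:main}

\begin{theorem}[Main theorem]
  Let $X$ be an $N$-balanced wall, and suppose $\sG$ acts freely on
  $X^\sst(\cL_+)$ and on $X^\sst(\cL_-)$. Then
  \[ \sE_{-\zeta}(Z_{\cL_+}) = \sE_{-\zeta}(Z_{\cL_-}) \]
  for every $N$-th root of unity $\zeta$ which is not resonant. If the
  two actions only have finite stabilizers, the same holds for the
  orbifold elliptic genus \eqref{eq:orbifold}.
\end{theorem}

We deduce this from a wall-crossing formula
(Theorem~\ref{thm:wcf}) which is valid for all $y$ and makes no
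assumption about resonance.

\subsection{} \label{thm:master}

For master spaces, which need not be projective, the result takes the
following form.

\begin{theorem}
  Let $M$ be a master space, with arbitrary normal weights along
  $Z_0$. Suppose that, for all components $F, F'$ of $Z_0$:
  \begin{enumerate}
  \item[(i)] $c(F) \equiv 0 \bmod N$;
  \item[(ii)] $c(F) \equiv c(F') \bmod mN$ whenever $m \ge 2$ and
    $F, F'$ lie in the same connected component of $M^{\mu_m}$.
  \end{enumerate}
  Then \eqref{eq:invariance} holds for every $N$-th root of unity
  $\zeta \neq 1$.
\end{theorem}

If $F \neq F'$ in (ii), then $m$ divides a normal weight of $F$.
Moreover the congruence always holds modulo $m$. Hence (ii) follows
from (i) whenever the normal weights are coprime to $N$, and the case
of weights $\pm 1$ is Liu's theorem. In general (ii) cannot be omitted
(Example~\ref{ex:toric}).

\subsection{} \label{thm:flip}

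The hypothesis on $\zeta$ in Theorem~\ref{thm:main} is also needed.
Let $V$ be a smooth projective $\sT$-variety. Let
$\varphi\colon \cB \to \cA$ be an equivariant map of vector bundles of
ranks $b \le a$, transverse to the stratification by rank. The
{\it Grassmannian flip} relates the smooth varieties
\begin{align*}
  Z_+^k &\coloneqq \{(p, S) : S \subset \cA_p,\ \dim S = k,\ \operatorname{im}\varphi_p \subset S\}, \\
  Z_-^k &\coloneqq \{(p, K) : K \subset \cB_p,\ \operatorname{codim} K = k,\ K \subset \ker\varphi_p\},
\end{align*}
which are empty for $k < 0$. They are the two sides of a wall for
$\GL(k)$, which is $N$-balanced when $N$ divides $a-b$.

\begin{theorem}
  If $\zeta$ has order $n > 1$ and $n$ divides $a-b$, then
  \[ \sE_{-\zeta}(Z_+^k) = \sum_{j \ge 0} \binom{(a-b)/n}{j}\, \sE_{-\zeta}(Z_-^{k-jn}). \]
\end{theorem}

As a consequence (Corollary~\ref{cor:sharp}), invariance at an $N$-th
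root of unity $\zeta$ holds for all $N$-balanced walls for $\GL(k)$
{\it if and only if} $\zeta$ has order greater than $k$.

\subsection{}

Liu's proof shows that each component of $Z_0$ contributes a vanishing
residue on the curve $\sS/q^\bZ$. With larger weights the integrand
has further poles at torsion points, and the roots of a non-abelian
stabilizer give poles which move with $y$. We therefore argue
differently.

To each element $g$ of a compact maximal torus of $\sG$ we attach the
Euler characteristic $J(g)$ of a $g$-twisted elliptic class on the
whole wall. We then integrate $J$ with respect to topological Euler
characteristic. Non-abelian localization splits the integral into the
genus of $Z_\cL$ and one term for each destabilizing cocharacter
$\beta$. At $y = \zeta$, the integrand of such a term is constant on
half-open arcs in the direction $\beta$, and these arcs have Euler
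characteristic zero. Non-resonance is used only to show that $J$ and
its summands have no pole at $y = \zeta$.

\subsection{}

In the Calabi--Yau case $\delta = 1$, Theorem~\ref{thm:main} applies
to all but finitely many roots of unity, and so gives invariance for
all $y$. This is the setting of most earlier work. Borisov--Libgober
\cite{BL} and Wang \cite{Wang} proved invariance under K-equivalence,
Waelder \cite{Waelder} gave an equivariant change of variables
formula, Libgober \cite{Libgober} studied phases of GIT quotients, and
Weber \cite{Weber} studied Grassmannian flops.

The theorem on K-equivalence has no direct analogue modulo $N$. Both
$\Gr(2,4)$ and $(\bP^1)^4$ compactify $\bC^4$, and the standard volume
form has an even divisor on each. Their discrepancies on a common
resolution therefore agree modulo $2$. But their signatures, which are
the constant terms of $\sE_1$, are $2$ and $0$.

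Several ingredients below are borrowed. Trading a shift by a
fractional power of $q$ for a twisted class on a fixed locus is the
transfer argument from the rigidity theorems \cite{BT,Hirzebruch}.
K-theoretic non-abelian localization is due to Teleman--Woodward
\cite{TW}, and was developed for wall-crossing by Halpern-Leistner
\cite{HL25} and Karpov--Moreira \cite{KM}. Our integral over the torus
is modeled on the gauge-theoretic formula of
Benini--Eager--Hori--Tachikawa \cite{BEHT}. Theorem~\ref{thm:flip}
comes from an identity of Kajihara--Noumi \cite{KN}, and is an
elliptic counterpart of Jiang's Quot formula \cite{Jiang}.

\subsection{}

In \S\ref{sec:sheaves} we apply the main theorem to non-simple walls
in smooth moduli of sheaves. We also exhibit such a wall on
$\bP^1 \times \bP^1$ across which $\sE_1$ jumps. So the spin case of
\cite[Theorem 1.12]{Liu} needs an extra hypothesis for non-simple
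walls.

We do not treat virtual classes. For resonant walls other than
Grassmannian flips, Theorem~\ref{thm:wcf} determines the jump, but we
do not evaluate it in closed form.

\subsection{Notation}

Varieties are over $\bC$ and may be disconnected. Superscripts denote
fixed loci, centralizers or invariants. We write
$\ew \coloneqq \sum_i (-1)^i \wedge^i$, and $\bC(\sT)$ for the field
of rational functions on $\sT$. Series in $q$ may have real exponents,
with finitely many below any given bound. Euler characteristics are
applied to them coefficientwise. Numbered references to \cite{Liu} are
to the arXiv version.

\section{Twisted sectors and master spaces}

\subsection{} \label{sec:twisted}

Let $\cV$ be a virtual vector bundle on a variety, equivariant for a
group. Let $g$ be an element of the compact part of a central torus,
and suppose that $g$ acts trivially on the variety. Decompose
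$\cV = \sum_{0 \le a < 1} \cV_a$, where $g$ acts on $\cV_a$ by
$e^{2\pi i a}$. Define $\age(g) \coloneqq \sum_a a \rank \cV_a$ and
\[ \cF_g \coloneqq
   \frac{\Phi(y\cV_0)\Phi(y^{-1}\cV_0^\vee)}{\Phi(\cV_0)\Phi(\cV_0^\vee)}
   \prod_{0<a<1} \frac{\Theta(yq^{-a}\cV_a)}{\Theta(q^{-a}\cV_a)}. \]
This is a series in non-negative powers of $q$ with constant term $1$.
Its coefficients are Laurent polynomials in $y$ with values in virtual
bundles. For $\cV = \cT_Z$, the integrand of \eqref{eq:genus} is
$\ew(y^{-1}\cT_Z^\vee) \otimes \cF_1$.

\subsection{} \label{lem:shift}

Let $\beta$ be a rational cocharacter of the same torus, also acting
trivially on the variety, and put
$g_\epsilon \coloneqq g \exp(2\pi i \epsilon\beta)$. Let $\cN$ be the
part of $\cV_0$ of non-zero $\beta$-weight. Let $r$ be the rank of the
part of $\cN$ of negative $\beta$-weight, and let $c$ be the
$\beta$-weight of $\det\cV$. Set
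\[ \cR_\beta \coloneqq \frac{\ew(y^{-1}\cN^\vee)}{\ew(\cN^\vee)}, \]
expanded as a series whose $\beta$-weights tend to $-\infty$. Write
$[-]_0$ for the part of $\beta$-weight zero.

\begin{lemma}
  For all sufficiently small $\epsilon > 0$,
  \[ \age(g_\epsilon) = \age(g) + \epsilon c + r, \qquad
     [\cF_{g_\epsilon}]_0 = y^r\, [\cF_g \otimes \cR_\beta]_0. \]
\end{lemma}

\begin{proof}
  In $\cF_g \otimes \cR_\beta$, multiply the part of $\beta$-weight
  $m$ by $q^{-\epsilon m}$, for every $m$. This does not change
  $[-]_0$. In terms of Chern roots, $\cF_g \otimes \cR_\beta$ is a
  monomial times a product of factors $(1-u)^{\pm 1}$, expanded in
  powers of $u$. Each $u$ either has positive degree in $q$, or has
  degree zero and negative $\beta$-weight. The $\beta$-weights of the
  $u$ are bounded, and their positive degrees are bounded away from
  zero. So for small $\epsilon$ every $u$ has positive degree after
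  the substitution. The result is therefore the $q$-expansion of the
  substituted product.

  It remains to compare this product with $\cF_{g_\epsilon}$. Let $w$
  be a Chern root of $\cV_a$ of $\beta$-weight $m$. If $a = m = 0$,
  its factors in the two products agree. Otherwise it contributes
  $f(q^{-a}w)$ to $\cF_g \otimes \cR_\beta$, which becomes
  $f(q^{-a-\epsilon m}w)$. It contributes $f(q^{-a'}w)$ to
  $\cF_{g_\epsilon}$, where $a'$ is the fractional part of
  $a + \epsilon m$. We have $a' = a + \epsilon m$, except when $a = 0$
  and $m < 0$, in which case $a' = 1 + \epsilon m$. Both formulas now
  follow, the second by $f(q^{-1}z) = yf(z)$.
\end{proof}

\subsection{} \label{sec:omega}

Fix an $N$-th root of unity $\zeta$. Given an $N$-th root
$\rho(g) = e^{2\pi i\kappa/N}$ of $\det(g \mid \cV)$, the number
$\kappa - \age(g)$ is an integer, well-defined modulo $N$. Put
\[ \omega(g) \coloneqq \zeta^{\kappa - \age(g)}. \]
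If $\rho$ is continuous along the path $g_\epsilon$, then $\kappa$
increases by $\epsilon c$ along it. Lemma~\ref{lem:shift} then gives
\begin{equation} \label{eq:shift}
  \omega(g_\epsilon)\,[\cF_{g_\epsilon}]_0
  = (y/\zeta)^r\, \omega(g)\, [\cF_g \otimes \cR_\beta]_0.
\end{equation}

\subsection{}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
  Take $\cV = \cT_M$ and $y = \zeta$. Let $g \neq 1$ lie in the unit
  circle of $\sS$. Since $Z_\pm$ have normal weights $\pm 1$,
  \[ M^g = Z_+ \sqcup Z_- \sqcup M_g \]
  where $M_g$ is smooth and proper, with $\sS$-fixed locus $Z_0$. Each
  connected component of $M_g$ contains a component $F$ of $Z_0$, and
  on it we put $\rho(g) \coloneqq g^{c(F)/N}$, using (i). This is
  independent of $F$. Indeed $M_g = Z_0$ if $g$ has infinite order,
  and (ii) applies if $g$ has order $m$. On $Z_0$, the function $\rho$
  extends continuously to $g = 1$, with $\omega(1) = 1$. Define
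  \[ J(g) \coloneqq \chi\big(M_g,\ \omega(g) \ew(y^{-1}\cT_{M_g}^\vee) \otimes \cF_g\big)^\sS. \]

  Let $\beta = \pm 1$. Before taking invariants, each $q$-coefficient
  here is a Laurent polynomial on $\sS$. We may compute it by
  $\sS$-equivariant localization \cite{Thomason}, expanding all terms
  in the direction given by $\beta$. Thus
  \[ J(g) = \chi\big(Z_0,\ \omega(g) \ew(y^{-1}\cT_{Z_0}^\vee) \otimes [\cF_g \otimes \cR_\beta]_0\big). \]
  Only finitely many stabilizers occur in $M$, so
  $M_{g_\epsilon} = Z_0$ for small $\epsilon > 0$. Then
  \eqref{eq:shift} says that $J(g) = J(g_\epsilon)$. Since this holds
  for both signs of $\beta$, the function $J$ is locally constant on
  the circle minus $1$. It is therefore a constant $J$.

  Now do the same computation for $g = 1$, on all of $M$. For either
  sign of $\beta$, it expresses $\sE_{-\zeta}(M)^\sS$ as $J$ plus
  contributions from $Z_+$ and $Z_-$. Let $w$ be the normal bundle of
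  $Z_+$. The two expansions of $(1-w^{-1})^{-1}$ differ by
  $\sum_{j \in \bZ} w^j$, and $[P(w)\sum_j w^j]_0 = P(1)$ for any
  Laurent polynomial $P$. The same holds for $Z_-$ with the opposite
  sign. Subtracting the two expressions gives
  \[ 0 = \frac{\vartheta(\zeta)}{\phi(1)^2}\big(\sE_{-\zeta}(Z_+) - \sE_{-\zeta}(Z_-)\big), \]
  and $\vartheta(\zeta)$ is invertible because $\zeta \neq 1$.
\end{proof}

\subsection{} \label{ex:toric}

\begin{example}
  Let $M$ be the smooth toric threefold with moment polytope
  \[ u, v \ge 0, \quad u+v \le 4, \quad u+2v \ge h, \quad u+v \ge h-1, \quad -1 \le h \le 3, \]
  and let $\sS$ act with moment map $h$. The bottom and top facets are
  a triangle and a pentagon, so the two ends have signatures $1$ and
  $-1$. The other fixed points are $(u,v,h) = (0,0,0)$ and $(0,1,2)$,
  with weights $(-1,1,2)$ and $(-2,1,1)$. They are joined by a
  $\mu_2$-fixed curve. So for $N = 2$, condition (i) of
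  Theorem~\ref{thm:master} holds, while (ii) and
  \eqref{eq:invariance} both fail.
\end{example}

\section{Non-abelian wall-crossing and proof of the main theorem}

\subsection{}

Let $X$ be an $N$-balanced wall. Fix $\rho$ and an $N$-th root of
unity $\zeta$. Since $\sG$ is connected and $\delta$ is invariant
under conjugation, so is $\rho$. Choose an embedding
$\sG \subset \GL(\ell)$ and replace $X$ by $\GL(\ell) \times^\sG X$.
This preserves the quotient stack. It also preserves $\delta$, because
both adjoint representations have trivial determinant. So we may
assume that $\sG = \GL(\ell)$.

Let $\sA \subset \sG$ be the diagonal torus,
$\sA_c = \bR^\ell/\bZ^\ell$ its compact part, $\fa = \bQ^\ell$ its
space of rational cocharacters, and $W$ the Weyl group. For
$g \in \sA_c$ and $\beta \in \fa$, the centralizers $\sG^g$ and
$\sG^{g,\beta}$ are Levi subgroups. Their Weyl groups are the
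stabilizers $W_g$ and $W_{g,\beta}$. We use the notation of
\S\ref{sec:twisted}--\S\ref{sec:omega} for
\[ \cV = \cT_X - \fg. \]
Then $\omega(g)$ is a locally constant function on $X^g$, and
$\omega(1) = 1$.

\subsection{} \label{sec:kempf}

We will use the following theorem of Kempf \cite[\S 3]{Kempf} twice.
Suppose $\sG$ acts on an affine variety, and $C$ is a closed invariant
subset which meets $\overline{\sG v}$ but does not contain $v$. Then
there is a parabolic subgroup $\sP$, canonically attached to $(v,C)$,
with the following property: each maximal torus of $\sP$ contains a
cocharacter $\lambda$ such that $\lim_{t \to 0}\lambda(t)v \in C$ and
$\operatorname{Lie}\sP$ is the part of $\fg$ of non-negative
$\lambda$-weight. Being canonical, $\sP$ contains the stabilizer of
$v$. Since $X$ is affine over $X \sslash \sG$, we can apply this
locally over $X \sslash \sG$.

\subsection{} \label{sec:koszul}

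The class $\ew(y^{-1}\cV^\vee)$ has a denominator coming from $\fg$,
which we realize geometrically. Let $Y \coloneqq X \times \fg$, and
let a new torus $\bC^\times_y$ scale $\fg$ with weight $y$. The
infinitesimal action $(x,\sigma) \mapsto \sigma \cdot x$ is an
invariant section of $y\cT_X$ over $Y$, with zero locus
\[ I \coloneqq \{(x,\sigma) : \sigma \in \fg_x\}. \]
Let $\Kos$ be its Koszul complex, and let
$B \coloneqq I \sslash \sG \subset Y \sslash \sG$. The torus
$\bC^\times_y$ contracts $B$ onto $X \sslash \sG$, so the fixed locus
of $\sT \times \bC^\times_y$ in $B$ is proper. Localization therefore
defines
\begin{equation} \label{eq:chi}
  \chi\colon K_{\sT \times \bC^\times_y}(B) \to \bC(\sT)(y),
\end{equation}
where $K$ is the Grothendieck group of equivariant coherent sheaves.

The same construction for the action of $\sG^{g,\beta}$ on
$X^{g,\beta}$ gives a complex $\Kos^{g,\beta}$ on $Y^{g,\beta}$, with
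cohomology supported in $I$. We write $\Kos^g$ when $\beta = 0$. By
Luna's finiteness theorem \cite{Luna75},
$Y^{g,\beta} \sslash \sG^{g,\beta}$ is finite over $Y \sslash \sG$.
So if $U \subset Y^{g,\beta}$ is the semistable locus of any
linearization, its good quotient is proper over $Y \sslash \sG$. For
an equivariant virtual bundle $\cG$ on $U$, the invariant derived
pushforward of $\Kos^{g,\beta} \otimes \cG$ is then coherent and
supported on $B$. We denote its image under \eqref{eq:chi} by
\[ \chi\big([U/\sG^{g,\beta}],\ \Kos^{g,\beta} \otimes \cG\big). \]

\subsection{} \label{lem:poles}

\begin{lemma}
  If $\zeta$ is not resonant, then no element in the image of
  \eqref{eq:chi} has a pole at $y = \zeta$.
\end{lemma}

\begin{proof}
  A point of $B$ fixed by $\zeta \in \bC^\times_y$ is a closed orbit
  $\sG(x,\sigma) \subset I$ which contains $(x,\zeta\sigma)$. We claim
  that $\sigma = 0$.

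  First, $\sG x$ is closed. Otherwise, apply \S\ref{sec:kempf} to $x$
  and the closed orbit $C \subset \overline{\sG x}$. Since
  $\sigma \in \fg_x \subset \operatorname{Lie}\sP$, the limit of
  $\lambda(t)(x,\sigma)$ exists and lies over $C$. This contradicts
  the closedness of $\sG(x,\sigma)$. It follows that $\sG_x$ is
  reductive. The orbit $\sG_x\sigma$ is the fiber of $\sG(x,\sigma)$
  over $x$, so it is closed and $\sigma$ is semisimple. As
  $\zeta\sigma \in \sG_x\sigma$, non-resonance forces $\sigma = 0$.

  Thus the fixed locus of $\sT \times \langle\zeta\rangle$ in $B$ is
  supported on $(X \sslash \sG)^\sT$, and is proper. In the
  representation ring of $\sT \times \bC^\times_y$, let $\mathfrak p$
  be the prime ideal of elements vanishing identically at $y = \zeta$.
  By Thomason's concentration theorem
  \cite[Th\'eor\`eme 2.1]{Thomason}, pushforward from this fixed locus
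  becomes an isomorphism after localizing at $\mathfrak p$. So any
  element in the image of \eqref{eq:chi} becomes a Laurent polynomial
  after multiplication by some element outside $\mathfrak p$.
\end{proof}

\subsection{} \label{prop:localization}

Fix an equivariant line bundle $\cL$ on $X$ and pull it back to $Y$.
The standard inner product identifies $\beta \in \fa$ with a rational
character $\beta^*$ of $\sG^\beta$. Let
\[ U_{g,\beta} \subset Y^{g,\beta} \]
be the semistable locus of $\cL \otimes \beta^*$ for the group
$\sG^{g,\beta}$. On it, $\cL$ has $\beta$-weight $-|\beta|^2$.

We recall the Kempf--Ness stratification of $Y^g$ by the group
$\sH \coloneqq \sG^g$; see \cite[\S\S 12--13]{Kirwan} and
\cite[\S 2.1]{HL15}. It is canonical, so it may be constructed locally
over $Y \sslash \sG$. The strata are indexed by $\beta \in \fa/W_g$,
and only finitely many are non-empty. They are smooth, and can be
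ordered so that each initial union is open. They have the form
$S_\beta = \sH \times^{\sP_\beta} U^+$. Here $\sP_\beta \subset \sH$
is the parabolic of non-negative $\beta$-weights, and
$U^+ \to U_{g,\beta}$ is the affine-space bundle of points whose limit
under $\beta(t)$, as $t \to 0$, lies in $U_{g,\beta}$.

\begin{proposition}
  For any equivariant virtual bundle $\cG$ on $Y^g$,
  \[ \chi\big([Y^g/\sG^g], \Kos^g \otimes \cG\big)
     = \sum_{\beta \in \fa/W_g} \chi\big([U_{g,\beta}/\sG^{g,\beta}],\
       \Kos^{g,\beta} \otimes [\cG \otimes \cR_\beta]_0\big). \]
\end{proposition}

\begin{proof}
  This is non-abelian localization \cite{TW,HL25}. We recall the
  argument to check that it takes place in the K-theory of $B$. Assume
  $\cG$ is a bundle and put $\cG' \coloneqq \Kos^g \otimes \cG$.

  By the local cohomology triangles, the left side is the sum of the
  contributions of the complexes $R\underline{\Gamma}_{S_\beta}\cG'$.
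  Each has an exhaustive filtration with graded pieces
  \[ \cG'|_{S_\beta} \otimes \det\cN_S \otimes \Sym^i\cN_S\,[-\rank\cN_S], \qquad i \ge 0, \]
  where $\cN_S$ is the normal bundle of $S_\beta$. The $\sH$-invariant
  cohomology on $S_\beta$ is the $\sP_\beta$-equivariant cohomology on
  $U^+$. It is computed by the $\sG^{g,\beta}$-invariants of the
  Chevalley--Eilenberg complex $\wedge^\bullet\fu^\vee \otimes (-)$,
  where $\fu$ is the nilradical of $\operatorname{Lie}\sP_\beta$.
  Finally, filter $\cO_{U^+}$ by the powers of the ideal of
  $U_{g,\beta}$.

  Along $U_{g,\beta}$, the bundles $\cN_S$, $\fu^\vee$ and the
  conormal bundle in $U^+$ all have negative $\beta$-weights. Hence
  only finitely many steps of these filtrations contribute to the
  invariants. Each graded piece is $\cG'|_{U_{g,\beta}}$ tensored with
  a vector bundle, so its pushforward is supported on $B$. Their sum
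  is $\cG'|_{U_{g,\beta}}/\ew(\cN_Y^\vee)$, expanded towards negative
  weights, where $\cN_Y$ is the $\beta$-moving part of
  $\cT_{Y^g} - \fg^g$.

  Let $\cN_X$ and $\mathfrak m$ be the $\beta$-moving parts of
  $\cT_{X^g}$ and $\fg^g$. Then
  \[ \cN_Y = \cN_X + y\mathfrak m - \mathfrak m, \qquad \cN = \cN_X - \mathfrak m. \]
  On $Y^{g,\beta}$ the section $\sigma \cdot x$ takes values in
  $y\cT_{X^{g,\beta}}$, so $\Kos^g$ restricts to
  $\Kos^{g,\beta} \otimes \ew(y^{-1}\cN_X^\vee)$. The claim follows,
  because $\ew(y^{-1}\cN_X^\vee)/\ew(\cN_Y^\vee) = \cR_\beta$.
\end{proof}

\subsection{}

For $g \in \sA_c$ and $\beta \in \fa$, define
\begin{align*}
  J(g) &\coloneqq \chi\big([Y^g/\sG^g],\ \omega(g)\,\Kos^g \otimes \cF_g\big), \\
  J_\beta(g) &\coloneqq \chi\big([U_{g,\beta}/\sG^{g,\beta}],\
     \omega(g)\,\Kos^{g,\beta} \otimes [\cF_g \otimes \cR_\beta]_0\big).
\end{align*}
The function $J$ does not depend on $\cL$. Write
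$J_\beta = \sum_{r \in \bZ} J_{\beta,r}$, where $J_{\beta,r}$ collects
the components of $U_{g,\beta}$ on which the negative part of $\cN$
has rank $r$. The $W_g$-orbit of $\beta$ has $|W_g|/|W_{g,\beta}|$
elements, so Proposition~\ref{prop:localization} reads
\begin{equation} \label{eq:J-sum}
  |W_g|\, J(g) = \sum_{\beta \in \fa} |W_{g,\beta}|\, J_\beta(g).
\end{equation}

\subsection{} \label{lem:semistable}

Suppose that $\sG$ has finite stabilizers on $X^\sst(\cL)$. The
inertia stack of $Z_\cL$ is the disjoint union of the stacks
$Z_\cL^g \coloneqq [X^\sst(\cL)^g/\sG^g]$ for $g \in \sA_c/W$, of
which finitely many are non-empty. Define
\begin{equation} \label{eq:orbifold}
  \sE_{-y}(Z_\cL) \coloneqq \sum_{g \in \sA_c/W}
    \chi\big(Z_\cL^g,\ \omega(g) \ew(y^{-1}\cT_{Z_\cL^g}^\vee) \otimes \cF_g\big).
\end{equation}
For a free action this is \eqref{eq:genus}. In general it depends on
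$\rho$ and $\zeta$ through $\omega$. Its value at $y = \zeta$ is, up
to normalization, the orbifold elliptic genus of \cite{BL} with each
sector multiplied by the phase $\zeta^\kappa$. Compare Hattori's
modified genus of level $N$ \cite{Hattori}.

\begin{lemma}
  The term of \eqref{eq:orbifold} indexed by $g$ equals $J_0(g)$.
\end{lemma}

\begin{proof}
  The open set $X^\sst(\cL)^g \times \fg^g$ lies in $U_{g,0}$, by
  restriction of invariant sections. We claim that it contains
  $U_{g,0} \cap I$. Let $(x,\sigma) \in Y^g \cap I$ with $x$ unstable.
  Apply \S\ref{sec:kempf} to the total space of $\cL^\vee$, with $v$ a
  non-zero vector over $x$ and $C$ the zero section. Rescaling $v$
  does not change $\sP$, so $\sG_x \subset \sP$. The semisimple
  element $g$ lies in a maximal torus of $\sP$, so we may choose
  $\lambda$ in $\sG^g$. Since $\sigma \in \operatorname{Lie}\sP$, the
  limit of $\lambda(t)(x,\sigma)$ exists. So $\lambda$ destabilizes
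  $(x,\sigma)$, which proves the claim.

  On $X^\sst(\cL)^g$, the infinitesimal action embeds $\fg^g$ as a
  subbundle of $\cT_{X^g}$, with quotient $\cT_{Z_\cL^g}$. The
  cohomology sheaves of $\Kos^g$ on $U_{g,0}$ are therefore the
  bundles $\wedge^i(y^{-1}\cT_{Z_\cL^g}^\vee)$, in degree $-i$, on the
  locus $\sigma = 0$.
\end{proof}

\subsection{} \label{lem:cells}

Embed $X$ equivariantly in the projective space of a representation of
$\sA$. Let $\Sigma$ be the finite set consisting of the non-zero
differences of its weights, the roots of $\sG$, and the $\ell$
coordinate characters. The hypersurfaces $\{\xi = 1\}$, for
$\xi \in \Sigma$, cut $\sA_c$ into finitely many {\it cells}, each a
relatively open convex polytope. The objects $X^g$, $\sG^g$ and $W_g$
depend only on $\{\xi \in \Sigma : \xi(g) = 1\}$, so they are constant
on cells. In particular, only finitely many $\beta$ occur in
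\eqref{eq:J-sum} as $g$ varies.

\begin{lemma}
  The functions $J$ and $J_{\beta,r}$ are constant on each cell.
\end{lemma}

\begin{proof}
  Let $g$ lie in a cell $e$, and let $\sA_e \subset \sA$ be the
  subtorus parallel to $e$. It is central in $\sG^g$ and acts
  trivially on $Y^g$. So only the part of $\sA_e$-weight zero in each
  integrand contributes. The Koszul complexes and $\cR_\beta$ have
  weight zero, being built from $\cT_{X^g}$ and $\fg^g$.

  Move $g$ to $g\exp(2\pi i v)$ along a segment in $e$. The
  non-trivial eigenvalues of $g$ on $\cT_X$ and $\fg$ are values of
  characters in $\Sigma$, so none of them passes through $1$. Hence
  the part of $\cF_g$ of $\sA_e$-weight $\xi$ is multiplied by
  $q^{-\langle\xi,v\rangle}$, and the part of weight zero is
  unchanged. Finally, $\kappa - \age$ varies continuously in $\bZ/N$,
  so $\omega$ is unchanged too.
\end{proof}

For a function $\psi$ which is constant on cells, put
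\[ \int \psi \coloneqq \sum_e (-1)^{\dim e}\,\psi(e). \]
This is integration with respect to compactly supported Euler
characteristic. It satisfies Fubini's theorem \cite{Viro}.

\subsection{} \label{thm:wcf}

\begin{theorem}[Wall-crossing formula]
  If $\sG$ has finite stabilizers on $X^\sst(\cL)$, then
  \begin{equation} \label{eq:wcf}
    \sE_{-y}(Z_\cL) = \int \frac{|W_g|}{|W|}\, J(g)
      - \sum_{\beta \neq 0}\sum_{r \in \bZ} \big(1 - (y/\zeta)^r\big)
        \int \frac{|W_{g,\beta}|}{|W|}\, J_{\beta,r}(g)
  \end{equation}
  as series in $q$ over $\bC(\sT)(y)$. The sums are finite, and the
  first term on the right is independent of $\cL$.
\end{theorem}

Every wall is $1$-balanced, so with $\zeta = 1$ this formula applies
to all walls.

\begin{proof}
  Integrate \eqref{eq:J-sum} and divide by $|W|$. By
  Lemma~\ref{lem:semistable}, $J_0$ has finite support and the term
  $\beta = 0$ gives $\sE_{-y}(Z_\cL)$.

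  Now fix $\beta \neq 0$. The group $\sG^{g,\beta}$, its Weyl group
  and the variety $U_{g,\beta}$ do not change when $g$ is replaced by
  $g_\epsilon$. For small $\epsilon > 0$ we also have
  $Y^{g_\epsilon} = Y^{g,\beta}$, so the factor $\cR_\beta$ at
  $g_\epsilon$ equals $1$. Therefore \eqref{eq:shift} gives
  \[ \psi(g) \coloneqq \lim_{\epsilon \to 0^+} |W_{g_\epsilon,\beta}|\, J_\beta(g_\epsilon)
     = |W_{g,\beta}| \sum_r (y/\zeta)^r J_{\beta,r}(g), \]
  where the expression under the limit is eventually constant.

  The fibers of $\sA_c \to \sA_c/\exp(2\pi i\bR\beta)$ are circles. On
  each of them, $\psi$ is the right-hand limit of a step function. So
  the circle is a finite disjoint union of half-open arcs on which
  $\psi$ is constant. A half-open arc has compactly supported Euler
  characteristic zero, and Fubini's theorem gives $\int\psi = 0$. The
  term indexed by $\beta$ is therefore
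  $|W|^{-1}\int(|W_{g,\beta}|J_\beta - \psi)$, which is the expression
  appearing in \eqref{eq:wcf}.
\end{proof}

\subsection{}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemma~\ref{lem:poles}, the coefficients of $J$ and of all
  $J_{\beta,r}$ are regular at $y = \zeta$. Setting $y = \zeta$ in
  \eqref{eq:wcf} kills every term with $\beta \neq 0$, and the
  remaining term does not depend on $\cL$.
\end{proof}

If $\zeta$ is resonant, \eqref{eq:wcf} expresses the jump in terms of
the polar parts of the $J_{\beta,r}$ at $y = \zeta$.

\section{Example: Grassmannian flips}

\subsection{}

Keep the notation of \S\ref{thm:flip}. Let $X_k$ be the space of
points $p \in V$ together with a factorization
$\cB_p \to \bC^k \to \cA_p$ of $\varphi_p$. The image of the
differential of matrix multiplication contains the tangent space to
the rank stratum of the product. So transversality implies that $X_k$
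is smooth of the expected dimension.

The group $\GL(k)$ acts on $X_k$, with good quotient the locus
$\rank\varphi \le k$ in $V$. For the two characters $\det^{\pm 1}$,
semistability means that $\bC^k \to \cA_p$ is injective, or that
$\cB_p \to \bC^k$ is surjective. The actions on these loci are free,
with quotients $Z_+^k$ and $Z_-^k$. Since
$\delta(x,g) = \det(g)^{b-a}$, the wall is $N$-balanced whenever $N$
divides $a-b$.

\subsection{}

\begin{proof}[Proof of Theorem~\ref{thm:flip}]
  In the appropriate Grassmann bundles over $V$, the varieties $Z_+^k$
  and $Z_-^k$ are the zero loci of transverse sections of
  $\Hom(\cB, \cA/S)$ and $\Hom(K, \cA)$. Let $x_1, \ldots, x_a$ and
  $w_1, \ldots, w_b$ be the Chern roots of $\cA$ and $\cB$. The Koszul
  resolution and the pushforward formula for Grassmann bundles show
  that $\sE_{-y}(Z_+^k)$ and $\sE_{-y}(Z_-^k)$ are obtained by
  inserting $P^+_{a-k}$ and $P^-_{b-k}$ into the Euler characteristic
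  \eqref{eq:genus} for $V$, where
  \begin{align*}
    P_d^+ &\coloneqq \sum_{\substack{D \subset \{1,\ldots,a\} \\ |D| = d}}\
      \prod_{i \in D}\bigg(\prod_{j \notin D} f(x_i/x_j) \prod_{l=1}^b f(x_i/w_l)^{-1}\bigg), \\
    P_d^- &\coloneqq \sum_{\substack{D \subset \{1,\ldots,b\} \\ |D| = d}}\
      \prod_{l \in D}\bigg(\prod_{m \notin D} f(w_m/w_l) \prod_{i=1}^a f(x_i/w_l)^{-1}\bigg).
  \end{align*}
  Each $q$-coefficient of $P_d^\pm$ is a symmetric Laurent polynomial
  divided by a power of $\prod_{i,l}(1 - y^{-1}w_l/x_i)$. At
  $y = \zeta \neq 1$ this product is invertible in
  $K_\sT(V) \otimes \bC(\sT)$, as one sees by restricting to $V^\sT$.
  Put $s \coloneqq (a-b)/n$. It now suffices to prove the identity of
  functions
  \begin{equation} \label{eq:strings}
    P_d^+ = \sum_{j=0}^s \binom{s}{j} P^-_{d-jn} \qquad \text{at } y = \zeta.
  \end{equation}
  The theorem follows from it by taking $d = a-k$ and replacing $j$ by
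  $s-j$.

  When $a = b$, the identity $P_d^+ = P_d^-$ holds for all $y$; this
  is \cite[Theorem 1.3]{KN}, written multiplicatively. We apply it at
  $y = \zeta$, after enlarging the list $w_1, \ldots, w_b$ by $s$
  strings $u, \zeta u, \ldots, \zeta^{n-1}u$, each with its own
  generic $u$. No denominator vanishes under this specialization.
  (Strings of this kind are used in \cite[\S 2]{KN} for generic $y$.
  Specialization to roots of unity also appears in \cite[\S 8]{FMR}.)

  By telescoping,
  \begin{equation} \label{eq:telescope}
    f(z)f(\zeta z)\cdots f(\zeta^{n-1}z) = 1,
  \end{equation}
  so the new variables do not change $P_d^+$. Consider the term of the
  enlarged $P_d^-$ indexed by $D$. If $D$ meets some string in a
  non-empty proper subset, then $w_m = \zeta^{-1}w_l$ for some
  $l \in D$ and $m \notin D$. The term then vanishes, because
  $f(\zeta^{-1}) = 0$. Otherwise $D$ is the union of $j$ whole strings
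  and a set of $d - jn$ original indices. By \eqref{eq:telescope}, all
  factors involving a new variable cancel, leaving a term of the
  original $P^-_{d-jn}$. This proves \eqref{eq:strings}.
\end{proof}

\subsection{} \label{cor:sharp}

\begin{corollary}
  Let $k, N \ge 1$ and let $\zeta$ be an $N$-th root of unity, of
  order $n$. The equality
  $\sE_{-\zeta}(Z_{\cL_+}) = \sE_{-\zeta}(Z_{\cL_-})$ holds for all
  $N$-balanced walls with $\sG = \GL(k)$, and all pairs of free
  quotients, if and only if $n > k$.
\end{corollary}

\begin{proof}
  A non-zero semisimple $k \times k$ matrix $\sigma$ can be conjugate
  to $\zeta\sigma$ only if $n \le k$. So Theorem~\ref{thm:main}
  applies when $n > k$. For $n = 1$, take $V$ to be a point, $b = 0$
  and $a = kN$. Then $Z_-^k$ is empty, while $Z_+^k = \Gr(k,kN)$ has
  non-zero Euler characteristic.

  Suppose $1 < n \le k$. Write $k = jn + b$ with $0 \le b < n$, and
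  put $a \coloneqq b + kN$. Choose $m \in \{1,2\}$ such that $n$ does
  not divide $ab + m$. Let
  $V \coloneqq \bP(\Hom(\bC^b,\bC^a) \oplus \bC^m)$, with the
  tautological map
  $\varphi\colon \cO(-1)^{\oplus b} \to \cO^{\oplus a}$. It is
  transverse to the rank strata, since it is induced by a linear
  projection. Then $Z_-^k$ is empty and $Z_-^b = V$, so
  Theorem~\ref{thm:flip} gives
  \[ \sE_{-\zeta}(Z_+^k) = \binom{kN/n}{j}\sE_{-\zeta}(V)
     = \binom{kN/n}{j}\frac{1-\zeta^{-(ab+m)}}{1-\zeta^{-1}} + O(q) \neq 0. \qedhere \]
\end{proof}

\section{Example: sheaves and quiver representations}
\label{sec:sheaves}

\subsection{} \label{lem:balanced}

\begin{lemma}
  Let $X$ be a wall all of whose stabilizers are connected. Suppose
  that, for each closed orbit $\sG x$, the character $\delta(x,-)$ is
  the $N$-th power of a character of $\sG_x$. Then $X$ is
  $N$-balanced.
\end{lemma}

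\begin{proof}
  By Luna's slice theorem \cite{Luna73}, $X$ is covered by
  stabilizer-preserving \'etale maps $\sG \times^{\sG_x} S \to X$,
  where $\sG x$ is closed and $S$ has an equivariant \'etale map to
  $T_xS$. If $g \in \sG_x$ fixes $x' \in S$, then
  $\delta(x',g) = \delta(x,g)$. So the given character of $\sG_x$
  defines a continuous $N$-th root of $\delta$ on this chart. On a
  connected stabilizer there is at most one continuous root with value
  $1$ at the identity. Hence these local roots descend to $X$ and
  agree on overlaps.
\end{proof}

\subsection{} \label{cor:sheaves}

Consider a moduli stack of semistable sheaves or quiver
representations, with scalar automorphisms removed. Assume that it is
$[X/\sG]$ for a wall $X$ as in \S\ref{sec:walls}; in particular it is
smooth. Assume also that two nearby stability conditions have no
strictly semistable objects, and have moduli spaces
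$Z_\pm = Z_{\cL_\pm}$. GIT presentations of this kind are constructed
in \cite{King} for quivers and in \cite{MW} for surfaces.

\begin{corollary}
  Let $\zeta$ be a root of unity of order $n$. Suppose that every
  polystable object $E = \bigoplus_i E_i^{\oplus m_i}$ on the wall,
  with the $E_i$ stable and distinct, satisfies
  \[ \dim\Ext^1(E,E_i) \equiv \dim\Ext^1(E_i,E) \bmod n
     \qquad \text{and} \qquad m_i < n \]
  for all $i$. Then $\sE_{-\zeta}(Z_+) = \sE_{-\zeta}(Z_-)$.
\end{corollary}

There is no restriction on the number of summands.

\begin{proof}
  Automorphism groups are open in vector spaces, so all stabilizers
  are connected. Closed orbits correspond to polystable objects $E$.
  The stabilizer of $E$ is $\prod_i \GL(m_i)/\bC^\times$, whose
  degrees are at most $\max_i m_i$, so $\zeta$ is not resonant. The
  normal space to the orbit is $\Ext^1(E,E)$. Hence
  $\delta = \prod_i \det_i^{c_i}$, where $c_i$ is the difference of
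  the two dimensions above. The character $\prod_i \det_i^{c_i/n}$ is
  trivial on scalars, because $\sum_i m_ic_i = 0$. Now apply
  Lemma~\ref{lem:balanced} and Theorem~\ref{thm:main} with $N = n$.
\end{proof}

\subsection{}

\begin{example}
  The bound on the multiplicities cannot be dropped, even for a spin
  surface. On $\bP^1 \times \bP^1$, let $\mu_t$ be the slope for which
  $\cO(i,j)$ has degree $ti + j$. Put $L \coloneqq \cO(1,-3)$, and
  consider torsion-free sheaves $E$ with $\ch E = 2\ch\cO + \ch L$.
  Walls are locally finite \cite[\S 4.C]{HuL}, so for $t$ near $3$
  every $\mu_t$-semistable $E$ is $\mu_3$-semistable.

  Let $F$ be a $\mu_3$-stable torsion-free sheaf of degree zero. Then
  $\Ext^2(F,\cO) = 0$ by Serre duality. Also $\Hom(F,\cO) = 0$, unless
  $F$ is the ideal of a finite subscheme, of length $l$ say, in which
  case $\chi(F,\cO) = 1 - l$. So $\chi(F,\cO) \le 0$ unless $F = \cO$.
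  Since $\chi(E,\cO) = 2$, the Jordan--H\"older factors of a
  $\mu_3$-semistable $E$ must be $\cO$, $\cO$ and $L$. We have
  \[ \Ext^1(L,\cO) = \Ext^1(\cO,\cO) = 0, \qquad \Ext^1(\cO,L) = \bC^4, \]
  and there are no non-zero maps between $\cO$ and $L$. So the
  $\mu_3$-semistable sheaves are exactly the extensions
  $0 \to L \to E \to \cO^{\oplus 2} \to 0$, and the wall is
  $[\Hom(\bC^2,\bC^4)/\GL(2)]$.

  For $t$ slightly above $3$, the subsheaf $L$ destabilizes every $E$.
  For $t$ slightly below $3$, the sheaf $E$ is stable if and only if
  $\bC^2 \to \bC^4$ is injective, and is unstable otherwise. The two
  moduli spaces are thus $\varnothing$ and $\Gr(2,4)$, and
  $\sE_1(\Gr(2,4)) = 2$ by Theorem~\ref{thm:flip}. Twisted Gieseker
  stability at $t = 3$, with varying twist, gives the same three
  stacks.

  All these stacks are smooth, and the canonical bundle $\cO(-2,-2)$
  is a square. So the spin case of \cite[Theorem 1.12]{Liu} fails for
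  this non-simple wall. The reduction to simple walls used there
  compares full flag bundles over the two moduli spaces. Their genus
  $\sE_1$ vanishes, so it does not determine that of the base.
  Corollary~\ref{cor:sheaves} with $n = 2$ recovers the conclusion
  when the polystable objects are multiplicity-free.
\end{example}

\end{document}
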